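\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.2cm,bottom=3.2cm,left=2.8cm,right=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[A pointwise estimate for anisotropic equations]{A pointwise
  estimate for anisotropic elliptic equations with gradient terms and
  Hardy-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear elliptic equations, Hardy potentials, Lorentz
  spaces, rearrangements}
\subjclass{35J62, 35B45}

\begin{abstract}
  We give a short proof of the existence and regularity theorems of
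  Della Pietra and Gavitone for Dirichlet problems modeled on
  \[
  -\dive\big(H(Du)^{p-1}H_\xi(Du)\big)=\beta(|u|)H(Du)^q
  +\frac{\lambda}{H^o(x)^p}|u|^{p-2}u+f,
  \]
  where $H$ is a norm, $0<p-1<q\le p<N$, and $f$ lies in a Lorentz
  space $L(m,\sigma)$. All the a priori estimates come from one
  pointwise bound in terms of a slowly varying majorant of $f$. Weak
  and entropy solutions are obtained together, with the original
  threshold for $\lambda$ and for every $0<\sigma\le\infty$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the solvability, and the summability of the
solutions, of Dirichlet problems such as
\begin{equation}\label{model}
  \left\{
    \begin{array}{ll}
      -\dive\big(H(Du)^{p-1}H_\xi(Du)\big)=\beta(|u|)H(Du)^q+
      \dfrac{\lambda}{H^o(x)^p}|u|^{p-2}u+f & \text{in }\Omega,\\[.2cm]
      u=0 & \text{on }\partial\Omega.
    \end{array}
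  \right.
\end{equation}
The set $\Omega\subset\R^N$ is open and bounded, $H$ is a norm with
dual norm $H^o$, the function $\beta\ge0$ is continuous, and
$0<p-1<q\le p<N$.

For the Euclidean norm the principal part is the $p$-Laplacian, and
each of the two lower-order terms has its own literature. If
$\lambda=0$ and $q=p$, an integrable $\beta$ permits data of any size
(see \cite{por}). If $\beta=0$, solvability is governed by the Hardy
constant \cite{gp}, and the summability of the solutions depends on
$\lambda$ (see \cite{bop} for $p=2$). The two terms were considered
together in \cite{lmp}, for $q=p$ and data in Lebesgue spaces.

For a general norm, Della Pietra and Gavitone treated the case $p=2$,
$\beta=0$ in \cite{dpg0}, and the full problem in \cite{dpg}. Given
$f\in L(m,\sigma)$ and $\lambda$ below an explicit value $\lambda(m)$,
they obtain a weak or an entropy solution, according to the size of
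$m$, with estimates in Lorentz spaces \cite[Theorems 3.1 and
3.2]{dpg}. Their proof starts from Talenti's level set method
\cite{tal} and then divides into several estimates. The solution is
bounded by one argument for $\sigma=\infty$, and by one-dimensional
Hardy inequalities for $\sigma<\infty$. The gradient is bounded by a
rearrangement inequality modeled on \cite{aft}, the energy by the
anisotropic Hardy and P\'olya--Szeg\H{o} inequalities, and the
first-order term by a further computation. Two passages to the limit
follow, which rely on the compactness theorems of \cite{bm,bg} and,
for $q=p$, on \cite{lmp}. Rearrangement estimates for solutions and
gradients are also the main tool of \cite{buc}, where equations with
drift or convection terms are treated for all $\sigma>0$.

Our aim is to derive both theorems of \cite{dpg} from one estimate.
If the datum is the power $H^o(x)^{-N/m}$, going from the source to
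the solution, and from the solution back to the Hardy term, reproduces
the same power, multiplied by at most $\lambda/\lambda(m)<1$. This is
the argument used in \cite{dpg} for $\sigma=\infty$. We observe that
no other case is needed. The rearrangement of any $f\in L(m,\sigma)$
lies below a function which has comparable norm and is a power up to
an error $\eps$ in the exponent, and for small $\eps$ the multiplier
remains less than one. The resulting bound is pointwise, and it
controls the solution, the gradient, the energy and the first-order
term. None of the Hardy, P\'olya--Szeg\H{o} or gradient inequalities
listed above is used. The limit is then taken once, for all $m$ and
$q$, without appeal to \cite{bm,bg,lmp}.

The majorant is an adaptation of Tao's frequency envelopes \cite{tao}.
Proposition \ref{level} is a shortened form of the level set and
Gronwall argument in \cite[Theorem 4.1]{dpg}. The splitting in
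Corollary \ref{grad} goes back to \cite{bbggpv}, and the test function
of Section 5 is of the kind used in \cite{bmp,por}. All these steps are
proved here in full.

Section 2 contains the tools and Section 3 the statement. The estimate
is proved in Section 4, and the solution is constructed in Section 5.

\section{Notation and preliminaries}

Throughout, $\Omega$ is a bounded open subset of $\R^N$, $N\ge2$, and
$H$ is any norm on $\R^N$. We put
$H^o(x)=\sup_{\xi\ne0}x\cdot\xi/H(\xi)$ and $\kappa_N=|\{H^o<1\}|$,
and write $T_k(s)=\max\{-k,\min\{s,k\}\}$. It is convenient to measure
sets by radii. We define $R$ and, for $u$ measurable in $\Omega$, the
nonincreasing function $r_u$ by
\[
|\Omega|=\kappa_NR^N,\qquad |\{|u|>t\}|=\kappa_N\,r_u(t)^N,\quad t\ge0.
\]

Let $P_H$ be the anisotropic perimeter in $\R^N$, and let
$u\in W^{1,1}_0(\Omega)$. The coarea formula and the isoperimetric
inequality (see \cite{ab,aflt}) read
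\[
\int_{\{|u|>t\}}H(Du)\,dx=\int_t^\infty P_H(\{|u|>s\})\,ds,\qquad
P_H(E)\ge N\kappa_N^{1/N}|E|^{1-1/N}.
\]
Together they give
\begin{equation}\label{iso}
  -\frac{d}{dt}\int_{\{|u|>t\}}H(Du)\,dx\ge N\kappa_N\,r_u(t)^{N-1}
  \quad\text{for a.e. }t>0.
\end{equation}
The coarea formula also shows that $Du=0$ a.e. on the preimage under
$|u|$ of a null set. Therefore $t\mapsto\int_{\{|u|>t\}}\phi\,dx$ is
absolutely continuous whenever $\phi\in L^1(\Omega)$ vanishes on
$\{Du=0\}$.

\subsection{Rearrangements, Lorentz spaces and slowly varying majorants}
Let $u^*$ be the decreasing rearrangement of $|u|$, and set
$u^\sharp(\rho)=u^*(\kappa_N\rho^N)$ for $\rho>0$. Thus
$u^\sharp(H^o(x))$ is the convex symmetrization of \cite{aflt}, and
$u^\sharp$ is characterized by
\begin{equation}\label{inv}
  t<u^\sharp(\rho)\iff \rho<r_u(t).
\end{equation}
We need two standard facts (see \cite[Chapter 2]{bs}). If $u_n\to u$
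a.e., then $u^\sharp\le\liminf_n u_n^\sharp$. If $E\subset\Omega$ and
$|E|=\kappa_Nr^N$, the Hardy--Littlewood inequality gives
\begin{equation}\label{hl}
  \int_E|uv|\,dx\le N\kappa_N\int_0^r u^\sharp(\rho)\,v^\sharp(\rho)\,
  \rho^{N-1}d\rho .
\end{equation}

For $0<\sigma\le\infty$, let $L^\sigma_*$ be the space $L^\sigma$ on
$(0,\infty)$ with the measure $d\rho/\rho$. The Lorentz space
$L(m,\sigma)$ is defined by the finiteness of
\begin{equation}\label{lor}
  \|u\|_{m,\sigma}=\|s^{1/m}u^*(s)\|_{L^\sigma_*}
  =\kappa_N^{1/m}N^{1/\sigma}\,\|\rho^{N/m}u^\sharp(\rho)\|_{L^\sigma_*}.
\end{equation}

\begin{prop}\label{env}
  Let $0\not\equiv f\in L(m,\sigma)$, $\delta=N/m$ and $\eps>0$. There
  is a continuous function $\omega>0$ on $(0,\infty)$ such that
  $r^{\eps}\omega(r)$ is nondecreasing, $r^{-\eps}\omega(r)$ is
  nonincreasing, and
  \begin{equation}\label{om}
    f^\sharp(r)\le r^{-\delta}\omega(r),\qquad
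    \sup\omega+\|\omega\|_{L^\sigma_*}\le C\|f\|_{m,\sigma},
  \end{equation}
  with $C$ independent of $f$.
\end{prop}
\begin{proof}
  Taking the norm in the variable $\rho$, define
  \[
  \omega(r)=e^{\delta+\eps}\,\big\|\min\{\rho/r,r/\rho\}^{\eps}\,
  \rho^\delta f^\sharp(\rho)\big\|_{L^\sigma_*}.
  \]
  The kernel $\min\{\rho/r,r/\rho\}^\eps$ is at most $1$, which bounds
  $\sup\omega$. It has the two monotonicity properties in $r$, so
  $\omega$ has them too, and they imply continuity. The first
  inequality in \eqref{om} follows by restricting $\rho$ to $(r/e,r)$,
  an interval of measure $1$. For $\sigma<\infty$, the bound on
  $\|\omega\|_{L^\sigma_*}$ follows from Fubini's theorem, since
  $\int_0^\infty\min\{\rho/r,r/\rho\}^{\eps\sigma}\,dr/r=2/(\eps\sigma)$.
\end{proof}

The monotonicity properties let us take $\omega$ out of an integral.
Namely, for $\eta>\eps$ and $j>0$,
\begin{equation}\label{int}
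  \int_0^r\rho^{\eta}\omega(\rho)\,\frac{d\rho}{\rho}
  \le\frac{r^\eta\omega(r)}{\eta-\eps},\qquad
  \int_r^\infty\big(\rho^{-\eta}\omega(\rho)\big)^j\,\frac{d\rho}{\rho}
  \le\frac{\big(r^{-\eta}\omega(r)\big)^j}{j(\eta-\eps)}.
\end{equation}

\section{Statement of the problem and main result}

Let $1<p<N$, $p^*=\frac{Np}{N-p}$ and $p-1<q\le p$. As in \cite{dpg},
we consider
\begin{equation}\label{pb}
  \left\{
    \begin{array}{ll}
      -\dive a(x,u,Du)=b(x,u,Du)+g(x,u)+f & \text{in }\Omega,\\
      u=0 & \text{on }\partial\Omega.
    \end{array}
  \right.
\end{equation}
The Carath\'eodory functions $a$, $b$, $g$ satisfy, for a.e. $x$, all
$s\in\R$ and all $\xi\ne\xi'$ in $\R^N$,
\begin{gather}
  a(x,s,\xi)\cdot\xi\ge H(\xi)^p,\qquad
  |a(x,s,\xi)|\le\alpha\big(|\xi|^{p-1}+|s|^{p-1}+a_0(x)\big),\label{ha}\\
  \big(a(x,s,\xi)-a(x,s,\xi')\big)\cdot(\xi-\xi')>0,\label{hmon}\\
  |b(x,s,\xi)|\le\beta(|s|)H(\xi)^q,\label{hb}\\
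  g(x,s)s\le c(x)|s|^p,\qquad |g(x,s)|\le d(x)|s|^{p-1}.\label{hg}
\end{gather}
Here $\alpha>0$, $0\le a_0\in L^{p'}(\Omega)$ and $d\in L(N/p,\infty)$.
The function $c$ is measurable, $\beta\ge0$ is continuous on
$[0,\infty)$, and
\begin{equation}\label{hB}
  (c^+)^\sharp(\rho)\le\frac{\lambda}{\rho^{p}}\quad(0<\rho<R),\qquad
  B:=R^{p-q}\left(\int_0^\infty\beta(t)^{\frac1{q-p+1}}dt\right)^{q-p+1}
  <\infty .
\end{equation}
By \eqref{ha} and continuity, $a(x,s,0)=0$. For $1<m<N/p$ we set
\[
\lambda(m)=e^{-B}\,\frac{N(m-1)(N-mp)^{p-1}}{m^p(p-1)^{p-1}}.
\]

We use two notions of solution, and in both $b(x,u,Du)$ and $g(x,u)$
are required to be integrable. A \emph{weak solution} is a function
$u\in W^{1,p}_0(\Omega)$ which satisfies the equation against all test
functions in $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. An
\emph{entropy solution} \cite{bbggpv} is a measurable, a.e. finite
function $u$ such that, for all $k>0$, $T_k(u)\in W^{1,p}_0(\Omega)$
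and
\begin{equation}\label{entr}
  \int_\Omega a(x,u,Du)\cdot DT_k(u-\varphi)\,dx\le
  \int_\Omega\big[b(x,u,Du)+g(x,u)+f\big]T_k(u-\varphi)\,dx
\end{equation}
for every $\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. Its
gradient is defined by $Du=DT_k(u)$ on $\{|u|<k\}$.

\begin{theo}\label{main}
  Assume \eqref{ha}--\eqref{hB}. Let $f\in L(m,\sigma)$, with
  $1<m<N/p$ and $0<\sigma\le\infty$, and let $0\le\lambda<\lambda(m)$.
  Then \eqref{pb} has an entropy solution $u$ with
  \begin{equation}\label{estu}
    \big\||u|^{p-1}\big\|_{\frac{Nm}{N-mp},\sigma}\le C\|f\|_{m,\sigma}.
  \end{equation}
  In addition:
  \begin{itemize}
  \item[(i)] if $m>(p^*)'$, or if $m=(p^*)'$ and $\sigma=p'$, then $u$
    belongs to $W^{1,p}_0(\Omega)$ and is a weak solution;
  \item[(ii)] if $m<(p^*)'$, then
    \begin{equation}\label{estg}
      \big\|H(Du)^{p-1}\big\|_{\frac{Nm}{N-m},\sigma}\le C\|f\|_{m,\sigma}.
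    \end{equation}
  \end{itemize}
  The constant $C$ depends only on $N,p,m,\sigma,\lambda,\kappa_N$ and
  $B$.
\end{theo}

\begin{rem}
  We have $\lambda((p^*)')=e^{-B}\big(\frac{N-p}{p}\big)^p$, and
  \eqref{estu} can be written as
  \[
  \|u\|_{\frac{Nm(p-1)}{N-mp},\,\sigma(p-1)}\le
  C\|f\|_{m,\sigma}^{1/(p-1)}.
  \]
  Hence case (i) contains both parts of \cite[Theorem 3.1]{dpg}, and
  case (ii) contains \cite[Theorem 3.2]{dpg}. The restrictions
  $\sigma\ge\max\{1,\frac1{p-1}\}$ and $\sigma\ge p'$ made there are
  not needed. In particular one may take $\sigma=m$ in \eqref{estg},
  so data in $L^m(\Omega)$ do not call for the separate argument of
  \cite[Remark 4.1]{dpg}.
\end{rem}

\section{Approximating problems and the a priori estimate}

From now on the hypotheses of Theorem \ref{main} are in force. We
suppose $f\not\equiv0$, since otherwise $u=0$ is the required solution.

By the Leray--Lions theorem \cite{ll}, under \eqref{ha} and
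\eqref{hmon} the equation $-\dive a(x,u,Du)=\Phi(x,u,Du)$ has a
solution in $W^{1,p}_0(\Omega)$ for every bounded Carath\'eodory
function $\Phi$. So there is $u_n\in W^{1,p}_0(\Omega)$ such that
\begin{equation}\label{app}
  \int_\Omega A_n\cdot D\varphi\,dx=\int_\Omega(b_n+z_n)\varphi\,dx
  \quad\text{for all }\varphi\in W^{1,p}_0(\Omega),
\end{equation}
where
\[
A_n=a(x,u_n,Du_n),\qquad b_n=T_n\big(b(x,u_n,Du_n)\big),\qquad
z_n=T_n\big(g(x,u_n)+f\big).
\]
The quantity we shall estimate is
\[
Y_n(t)=\int_{\{|u_n|>t\}}\big(|b_n|+F_n\big)\,dx,\qquad
F_n=\min\big\{n,\;c^+|u_n|^{p-1}+|f|\big\}.
\]
By \eqref{hg}, $z_n\sign u_n\le F_n$. The choice
$\varphi=T_{t+h}(u_n)-T_t(u_n)$ in \eqref{app} therefore gives
\begin{equation}\label{slab}
  \int_{\{t<|u_n|\le t+h\}}A_n\cdot Du_n\,dx\le h\,Y_n(t),
  \qquad t\ge0,\ h>0 .
\end{equation}
In the rest of this section $n$ is fixed, and $r(t)$ stands for
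$r_{u_n}(t)$.

\begin{prop}\label{level}
  We have
  \begin{alignat}{2}
    N\kappa_N\,r(t)^{N-1}&\le|r'(t)|^{p-1}\,Y_n(t)
    &\qquad&\text{for a.e. }t>0,\label{tal}\\
    Y_n(t)&\le e^B\int_{\{|u_n|>t\}}F_n\,dx
    &&\text{for all }t\ge0.\label{gron}
  \end{alignat}
\end{prop}
\begin{proof}
  For $j\in\{0,1,q,p\}$ and a.e. $t$, let
  $I_j(t)=-\frac{d}{dt}\int_{\{|u_n|>t\}}H(Du_n)^j\,dx$, the derivative
  being the pointwise one. In particular $I_0=N\kappa_Nr^{N-1}|r'|$,
  so $I_0\le|r'|I_1$ by \eqref{iso}. H\"older's inequality on
  $\{t<|u_n|\le t+h\}$, with \eqref{ha} and \eqref{slab}, gives as
  $h\to0$
  \[
  I_j\le I_0^{1-j/p}\,Y_n^{j/p},\qquad j=1,q,p.
  \]
  For $j=1$ this yields $I_1\le|r'|^{p-1}Y_n$, and \eqref{tal} follows
  from \eqref{iso}. It also follows that $I_0\le|r'|^pY_n$, and hence
  $I_q\le|r'|^{p-q}Y_n$. (Powers with exponent zero are equal to $1$.)

  Now fix $t\ge0$. For $s\ge t$ consider the absolutely continuous
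  function
  \[
  Z(s)=\int_{\{|u_n|>s\}}|b_n|\,dx+\int_{\{|u_n|>t\}}F_n\,dx\ \ge\ Y_n(s).
  \]
  By \eqref{hb} and the continuity of $\beta$, we have
  $-Z'\le\beta I_q\le\beta|r'|^{p-q}Z$ a.e. Since
  $\int_0^\infty|r'|\,ds\le R$, H\"older's inequality gives
  $\int_0^\infty\beta|r'|^{p-q}ds\le B$. Thus $Z(t)\le e^BZ(\infty)$,
  which is \eqref{gron}.
\end{proof}

We now fix the majorant. Put
\[
\delta=\frac Nm\in(p,N),\qquad \delta_0=\frac{N}{(p^*)'}=1+\frac N{p'},
\]
so that $\lambda(m)=e^{-B}(N-\delta)\big(\frac{\delta-p}{p-1}\big)^{p-1}$.
As $\lambda<\lambda(m)$, we can choose
$0<\eps<\min\{N-\delta,\delta-p\}$ such that
\[
\theta:=\frac{e^B\lambda K}{N-\delta-\eps}<1,\qquad\text{where }
K=\left(\frac{p-1}{\delta-p-\eps}\right)^{p-1}.
\]
If $\delta>\delta_0$ we also require $\eps<\delta-\delta_0$. Let
$\omega$ be given by Proposition \ref{env}.

\begin{theo}\label{point}
  There is a constant $C$, independent of $n$ and $f$, such that
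  \begin{alignat}{2}
    Y_n(t)&\le C\,r(t)^{N-\delta}\,\omega(r(t))
    &\qquad&\text{if }r(t)>0,\label{pY}\\
    u_n^\sharp(\rho)^{p-1}&\le C\,\rho^{p-\delta}\,\omega(\rho)
    &&\text{if }\rho>0,\label{pu}\\
    \int_{\{|u_n|\le u_n^\sharp(\rho)\}}H(Du_n)^p\,dx&\le
    C\int_\rho^R\big(s^{\delta_0-\delta}\omega(s)\big)^{p'}\,\frac{ds}{s}
    &&\text{if }0<\rho<R.\label{pe}
  \end{alignat}
\end{theo}
\begin{proof}
  Let $M\ge0$ be the least constant such that
  \[
  Y_n(t)\le M\,N\kappa_N\,r(t)^{N-\delta}\omega(r(t))
  \quad\text{whenever }r(t)>0.
  \]
  It is finite, because $Y_n\le2n\kappa_Nr^N$ and
  $r^{-\delta}\omega(r)\ge R^{-\delta}\omega(R)>0$. Set
  $G(s)=\big(Ms^{1-\delta}\omega(s)\big)^{1/(p-1)}$. Where $r>0$ we
  have $Y_n\le N\kappa_Nr^{N-1}G(r)^{p-1}$, and so $1\le G(r)|r'|$
  a.e., by \eqref{tal}. Consequently, for $0<\rho<R$ and any continuous
  $\Psi\ge0$,
  \begin{equation}\label{chg}
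    \int_0^{u_n^\sharp(\rho)}\Psi(r(t))\,dt\le
    \int_0^{u_n^\sharp(\rho)}\Psi(r)\,G(r)\,|r'|\,dt\le
    \int_\rho^R\Psi(s)\,G(s)\,ds .
  \end{equation}
  The last step holds because the middle integrand is a.e. the
  derivative of the nondecreasing function
  $t\mapsto\int_{r(t)}^R\Psi G\,ds$, and $r(t)>\rho$ by \eqref{inv}.

  Take $\Psi=1$. The second inequality in \eqref{int}, with
  $\eta=\delta-p$ and $j=\frac1{p-1}$, gives
  \[
  u_n^\sharp(\rho)^{p-1}\le KM\rho^{p-\delta}\omega(\rho).
  \]
  This is trivially true also for $\rho\ge R$. We insert it in
  \eqref{gron}. By \eqref{hl}, \eqref{hB}, \eqref{om} and the first
  inequality in \eqref{int},
  \begin{align*}
    Y_n(t)&\le e^BN\kappa_N\int_0^{r(t)}
    \big(\lambda\rho^{-p}u_n^\sharp(\rho)^{p-1}+f^\sharp(\rho)\big)
    \rho^{N-1}d\rho\\
    &\le\frac{e^B(\lambda KM+1)}{N-\delta-\eps}\,
    N\kappa_N\,r(t)^{N-\delta}\omega(r(t)).
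  \end{align*}
  By minimality, $M\le\theta M+e^B/(N-\delta-\eps)$. Since $\theta<1$,
  this bounds $M$ independently of $n$ and $f$, and proves \eqref{pY}
  and \eqref{pu}.

  Finally,
  $\int_{\{|u_n|\le k\}}H(Du_n)^pdx=\int_0^kI_p\,dt\le\int_0^kY_n\,dt$
  for every $k\ge0$. So \eqref{pe} follows from \eqref{chg} with
  $\Psi(s)=N\kappa_Ns^{N-1}G(s)^{p-1}$, because
  $s^NG(s)^p=\big(Ms^{\delta_0-\delta}\omega(s)\big)^{p'}$.
\end{proof}

\begin{cor}\label{grad}
  In case {\rm(i)} of Theorem \ref{main}, $(u_n)$ is bounded in
  $W^{1,p}_0(\Omega)$. In case {\rm(ii)}, with $C$ independent of $n$
  and $f$,
  \begin{equation}\label{pg}
    \big[H(Du_n)^\sharp(2\rho)\big]^{p-1}\le C\rho^{1-\delta}\omega(\rho),
    \qquad\rho>0 .
  \end{equation}
\end{cor}
\begin{proof}
  By \eqref{inv}, the set $\{|u_n|>u_n^\sharp(\rho)\}$ left out in
  \eqref{pe} has measure at most $\kappa_N\rho^N$.

  In case (i), either $\delta<\delta_0$ and $\omega$ is bounded, or
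  $\delta=\delta_0$ and $\omega\in L^{p'}_*$. It is then enough to let
  $\rho\to0$ in \eqref{pe}.

  In case (ii), let $\tau=H(Du_n)^\sharp(2\rho)$, which we may suppose
  positive. The set $\{H(Du_n)\ge\tau\}$ has measure at least
  $\kappa_N(2\rho)^N$, so it meets $\{|u_n|\le u_n^\sharp(\rho)\}$ in
  measure at least $\kappa_N\rho^N$. By \eqref{pe} and \eqref{int},
  with $\eta=\delta-\delta_0$ and $j=p'$, we get
  $\kappa_N\rho^N\tau^p\le C\big(\rho^{\delta_0-\delta}\omega(\rho)\big)^{p'}$.
  This is \eqref{pg}.
\end{proof}

\section{Proof of the existence and regularity theorem}

It remains to let $n\to\infty$ in \eqref{app}. We pass to subsequences
without relabeling, and in the first two steps we allow constants to
depend on all the data.

\begin{proof}[Proof of Theorem \ref{main}]
  \emph{Step 1: the limit function.} As $\omega$ is bounded,
  \eqref{pu} and \eqref{inv} give
  $r_{u_n}(t)\le Ct^{-(p-1)/(\delta-p)}$. By \eqref{pY}, the function
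  \[
  y(t)=\sup_nY_n(t)
  \]
  is bounded and tends to $0$ as $t\to\infty$. By \eqref{slab} with
  $t=0$, each sequence $(T_k(u_n))_n$ is bounded in $W^{1,p}_0(\Omega)$.
  Rellich's theorem and a diagonal argument provide a function $u$ with
  \[
  u_n\to u\ \text{ a.e.},\qquad
  T_k(u_n)\rightharpoonup T_k(u)\ \text{ in }W^{1,p}_0(\Omega)
  \ \text{ for all }k>0 .
  \]
  The bound on $r_{u_n}$ shows that $u$ is finite a.e. Since
  $d^\sharp(\rho)\le C\rho^{-p}$, from \eqref{hg}, \eqref{hl},
  \eqref{om} and \eqref{pu} we get $\int_E|z_n|\,dx\le C|E|^{1-1/m}$
  for all measurable $E\subset\Omega$. By Vitali's theorem,
  $z_n\to g(x,u)+f$ in $L^1(\Omega)$.

  \medskip
  \emph{Step 2: the truncations converge strongly.} Let
  $\gamma(s)=\beta(|s|)^{1/(q-p+1)}$ and $\Gamma(s)=\int_0^s\gamma$.
  Then $L=\exp(\sup|\Gamma|)$ is finite by \eqref{hB}, and Young's
  inequality gives
  \begin{equation}\label{young}
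    |b_n|\le\big(\gamma(u_n)H(Du_n)^p\big)^{q-p+1}
    \big(H(Du_n)^{p-1}\big)^{p-q}
    \le\gamma(u_n)\,A_n\cdot Du_n+H(Du_n)^{p-1}.
  \end{equation}
  Fix $h>k>0$, let $S(s)=\min\{1,(h+1-|s|)^+\}$, and put
  \[
  v_n=T_k(u_n),\quad v=T_k(u),\quad w_n=v_n-v,\quad
  \psi_n=e^{\Gamma(u_n)\sign w_n}\in[1/L,L].
  \]
  The function
  \[
  \varphi_n=S(u_n)\psi_nw_n
  =S(u_n)e^{\Gamma(u_n)}w_n^+-S(u_n)e^{-\Gamma(u_n)}w_n^-
  \]
  belongs to $W^{1,p}_0(\Omega)$, and
  \[
  D\varphi_n=S(u_n)\psi_nDw_n+\gamma(u_n)|\varphi_n|Du_n
  +S'(u_n)\psi_nw_nDu_n .
  \]
  Use it in \eqref{app}. The second term of $D\varphi_n$ absorbs the
  first term on the right of \eqref{young}, and the third is controlled
  by \eqref{slab} on $\{h<|u_n|\le h+1\}$. We obtain
  \begin{equation}\label{test}
    \int_\Omega S(u_n)\psi_nA_n\cdot Dw_n\,dx\le
    \int_\Omega\big(H(Du_n)^{p-1}+|z_n|\big)|\varphi_n|\,dx+2kL\,y(h).
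  \end{equation}
  The integral on the right tends to $0$. Indeed, $\varphi_n\to0$
  boundedly a.e. and $\varphi_n=0$ where $|u_n|\ge h+1$, while
  $H(DT_{h+1}(u_n))^{p-1}$ is bounded in $L^{p'}$ and $z_n$ converges
  in $L^1$.

  Let $\Delta_n=\big(a(x,v_n,Dv_n)-a(x,v_n,Dv)\big)\cdot Dw_n\ge0$.
  Since $a(x,s,0)=0$,
  \[
  \psi_n\Delta_n=S(u_n)\psi_nA_n\cdot Dw_n
  +S(u_n)\psi_nA_n\cdot Dv\,\chi_{\{|u_n|\ge k\}}
  -\psi_n\,a(x,v_n,Dv)\cdot Dw_n .
  \]
  The integral of the second term tends to $0$, because $S(u_n)A_n$ is
  bounded in $L^{p'}$ and $Dv\,\chi_{\{|u_n|\ge k\}}\to0$ in $L^p$. So
  does the integral of the third, because $Dw_n^\pm\rightharpoonup0$ in
  $L^p$ and $e^{\pm\Gamma(u_n)}a(x,v_n,Dv)$ converges in $L^{p'}$ by
  dominated convergence. Hence \eqref{test} gives
  $\limsup_n\int_\Omega\Delta_n\,dx\le2kL^2y(h)$. Letting $h\to\infty$
  we find that $\Delta_n\to0$ in $L^1(\Omega)$, and a.e. along a
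  subsequence.

  We conclude by the classical monotonicity argument of \cite{ll,bmp}.
  By \eqref{ha} and Young's inequality,
  \[
  |Dv_n|^p\le C\big(\Delta_n+|Dv|^p+k^p+a_0^{p'}\big).
  \]
  Thus $(Dv_n(x))$ is bounded for a.e. $x$, and by \eqref{hmon} its
  only possible limit point is $Dv(x)$. The same inequality shows that
  $(|Dv_n|^p)$ is equi-integrable. Therefore $Dv_n\to Dv$ a.e. and in
  $L^p$. After a diagonal extraction,
  \[
  Du_n\to Du\ \text{ a.e.},\qquad
  T_k(u_n)\to T_k(u)\ \text{ in }W^{1,p}_0(\Omega)
  \ \text{ for all }k\in\mathbb N.
  \]

  \medskip
  \emph{Step 3: conclusion.} For $k\in\mathbb N$ and measurable
  $E\subset\Omega$,
  \[
  \int_E|b_n|\,dx\le\max_{[0,k]}\beta\int_EH(DT_k(u_n))^q\,dx+y(k).
  \]
  Since $q\le p$, Step 2 shows that $(b_n)$ is equi-integrable. Hence
  $b_n\to b(x,u,Du)$ in $L^1(\Omega)$.

  Let $\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ and $k>0$,
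  and fix an integer $l>k+\|\varphi\|_\infty$. Test \eqref{app} with
  $T_k(u_n-\varphi)=T_k(T_l(u_n)-\varphi)$. This function converges to
  $T_k(u-\varphi)$ boundedly a.e. and weakly in $W^{1,p}_0(\Omega)$.
  Its gradient vanishes where $|u_n|\ge l$, so $A_n$ may be replaced by
  $a(x,T_l(u_n),DT_l(u_n))$, which converges strongly in $L^{p'}$. In
  the limit we get \eqref{entr}, with equality. Thus $u$ is an entropy
  solution.

  The bounds \eqref{pu} and, in case (ii), \eqref{pg} are preserved
  under a.e. convergence. They become
  \[
  \rho^{\delta-p}\,u^\sharp(\rho)^{p-1}\le C\omega(\rho),\qquad
  \rho^{\delta-1}\big[H(Du)^\sharp(2\rho)\big]^{p-1}\le C\omega(\rho).
  \]
  Taking norms in $L^\sigma_*$ and using \eqref{lor} and \eqref{om}, we
  obtain \eqref{estu} and \eqref{estg}.

  In case (i), Corollary \ref{grad} shows that $u\in W^{1,p}_0(\Omega)$
  and that $(A_n)$ is bounded in $L^{p'}$. As $A_n\to a(x,u,Du)$ a.e.,
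  the convergence is also weak in $L^{p'}$. We can then pass to the
  limit in \eqref{app} for every
  $\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$, and $u$ is a
  weak solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aflt} A. Alvino, V. Ferone, P.-L. Lions, G. Trombetti,
  \emph{Convex symmetrization and applications}, Ann. Inst.
  H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 275--293.

\bibitem{aft} A. Alvino, V. Ferone, G. Trombetti, \emph{Estimates for
    the gradient of solutions of nonlinear elliptic equations with
    $L^1$ data}, Ann. Mat. Pura Appl. 178 (2000), 129--142.

\bibitem{ab} M. Amar, G. Bellettini, \emph{A notion of total variation
    depending on a metric with discontinuous coefficients}, Ann. Inst.
  H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 91--133.

\bibitem{bbggpv} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy,
  M. Pierre, J. L. V\'azquez, \emph{An $L^1$-theory of existence and
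    uniqueness of solutions of nonlinear elliptic equations}, Ann.
  Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995), 241--273.

\bibitem{bs} C. Bennett, R. Sharpley, \emph{Interpolation of
    Operators}, Academic Press, Boston, 1988.

\bibitem{bg} L. Boccardo, T. Gallou\"et, \emph{Nonlinear elliptic
    equations with right hand side measures}, Comm. Partial
  Differential Equations 17 (1992), 641--655.

\bibitem{bm} L. Boccardo, F. Murat, \emph{Almost everywhere convergence
    of the gradients of solutions to elliptic and parabolic equations},
  Nonlinear Anal. 19 (1992), 581--597.

\bibitem{bmp} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence of
    bounded solutions for non linear elliptic unilateral problems},
  Ann. Mat. Pura Appl. 152 (1988), 183--196.

\bibitem{bop} L. Boccardo, L. Orsina, I. Peral, \emph{A remark on
    existence and optimal summability of solutions of elliptic problems
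    involving Hardy potential}, Discrete Contin. Dyn. Syst. 16 (2006),
  513--523.

\bibitem{buc} S. Buccheri, \emph{Gradient estimates for nonlinear
    elliptic equations with first order terms}, arXiv:1901.02673.

\bibitem{dpg0} F. Della Pietra, N. Gavitone, \emph{Anisotropic elliptic
    problems involving Hardy-type potentials}, J. Math. Anal. Appl. 397
  (2013), 800--813.

\bibitem{dpg} F. Della Pietra, N. Gavitone, \emph{Anisotropic elliptic
    equations with general growth in the gradient and Hardy-type
    potentials}, J. Differential Equations 255 (2013), 3788--3810.
  Statement numbers refer to arXiv:1209.0928.

\bibitem{gp} J. Garc\'{\i}a Azorero, I. Peral, \emph{Hardy inequalities
    and some critical elliptic and parabolic problems}, J. Differential
  Equations 144 (1998), 441--476.

\bibitem{lmp} T. Leonori, P. J. Mart\'{\i}nez-Aparicio, A. Primo,
  \emph{Nonlinear elliptic equations with Hardy potential and lower
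    order term with natural growth}, Nonlinear Anal. 74 (2011),
  3556--3569.

\bibitem{ll} J. Leray, J.-L. Lions, \emph{Quelques r\'esultats de
    Vi\v{s}ik sur les probl\`emes elliptiques non lin\'eaires par les
    m\'ethodes de Minty--Browder}, Bull. Soc. Math. France 93 (1965),
  97--107.

\bibitem{por} A. Porretta, \emph{Nonlinear equations with natural
    growth terms and measure data}, Electron. J. Differ. Equ. Conf. 9
  (2002), 183--202.

\bibitem{tal} G. Talenti, \emph{Elliptic equations and rearrangements},
  Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.

\bibitem{tao} T. Tao, \emph{Global regularity of wave maps I. Small
    critical Sobolev norm in high dimension}, Internat. Math. Res.
  Notices (2001), no. 6, 299--328.

\end{thebibliography}

\end{document}
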